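\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ptop}{P_{\operatorname{top}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[From large deviations to pressure]{From large deviations to the pressure of deviation sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bomfim and Varandas bounded the topological pressure of the set of points whose Birkhoff averages accumulate in a given interval by the pressure of the system minus a large deviations rate of a Gibbs measure. We prove this bound in a few lines from the definitions, using only the lower Gibbs estimate. We then deduce their exact formula for repellers, with no large deviations principle, conditional variational principle or transfer operator. Two examples show that two side assertions in the original statements need correction.
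\end{abstract}

\maketitle

\section{Introduction}

Let $f:M\to M$ be a continuous map of a compact metric space, let $\psi:M\to\R$ be continuous, and put $S_n\psi=\sum_{j=0}^{n-1}\psi\circ f^j$. If $\mu$ is ergodic, the points at which $\frac1nS_n\psi$ does not converge to $\int\psi\,d\mu$ form a $\mu$-null set. Multifractal analysis measures such sets by their dimension or their topological pressure. For a non-empty closed set $I\subset\R$ consider
\[
\underline X_I=\Big\{x:\liminf_{n\to\infty}\tfrac1nS_n\psi(x)\in I\Big\},\qquad
\overline X_I=\Big\{x:\limsup_{n\to\infty}\tfrac1nS_n\psi(x)\in I\Big\}.
\]
Both contain the set $X(I)$ where the averages converge to a point of $I$, and both are contained in
\[
Z_I=\Big\{x:\ \big(\tfrac1nS_n\psi(x)\big)_{n\ge1}\text{ has an accumulation point in }I\Big\}.
\]

Kleptsyn, Ryzhov and Minkov \cite{KRM} showed that exponential large deviations for the volume force deviation sets to have less than full Hausdorff dimension. The main theorem of Bomfim and Varandas \cite[Theorem A]{BV} is the counterpart for Gibbs measures and topological pressure, and \cite[Theorem B]{BV} turns it into an exact formula for repellers. See \cite{BV15} for non-additive sequences and \cite{MVX} for a recent treatment of level sets by large deviations.

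Our first purpose is to simplify the proof of the main theorem. The argument of \cite{BV} assigns a time to each point, extracts a separated family of the resulting dynamical balls, regroups it by times, and shrinks the balls by a doubling estimate that needs both Gibbs bounds. The argument of \cite{KRM} takes a net of the whole space, keeps the balls that meet a deviation set, and counts them by shrinking them into a second deviation set. We instead pack disjoint balls \emph{inside} the set whose measure defines the rate. Disjointness bounds their total weight, and maximality makes the doubled balls a cover. Doubling costs nothing, because the weight of a dynamical ball does not depend on its radius. The comparison of a cover with a packing is classical and underlies both earlier proofs. What we contribute is an arrangement in which it is the only step.

Our second purpose is to shorten the route to the formula for repellers. In \cite{BV} it rests on Young's large deviations principle \cite{You}, Thompson's conditional variational principle \cite{Tho} and the spectral gap of transfer operators. Here the upper bound is the main theorem combined with Markov's inequality. For the lower bound we vary the equilibrium state, following the thermodynamic approach of Barreira and Saussol \cite{BS} and Climenhaga \cite{Cli}; that method is not new.

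Two assertions printed in \cite{BV} are false in the stated generality. They are the comparison between the pressures of $\underline X_I$ and $\overline X_I$, and the global regularity of the pressure as a function of the size of the deviation. We prove corrected forms and give counterexamples to the printed ones. All references to \cite{BV} are to its arXiv version.

Section~\ref{s:statements} contains the definitions and statements, Section~\ref{s:proofs} the proofs, and Section~\ref{s:examples} the examples.

\section{Statement of the main results}\label{s:statements}

\subsection{Topological pressure and Gibbs measures}

Let $B(x,n,\vep)$ be the open ball of radius $\vep$ about $x$ in the metric $d_n(x,y)=\max_{0\le j<n}d(f^jx,f^jy)$. Given a continuous potential $\phi$, a set $Y\subset M$ and $\alpha\in\R$, put
\[
m(Y,\alpha,\vep)=\lim_{N\to\infty}\ \inf\sum_i e^{-\alpha n_i+S_{n_i}\phi(x_i)},
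\]
where the infimum is over the finite or countable covers of $Y$ by balls $B(x_i,n_i,\vep)$ with $n_i\ge N$. The pressure of $Y$, in the sense of Pesin and Pitskel \cite{PP,Pes}, is
\[
P_Y(f,\phi)=\lim_{\vep\to0}\ \inf\{\alpha: m(Y,\alpha,\vep)=0\}.
\]
It is monotone in $Y$, the pressure of a union of two sets is the larger of their pressures, and $P_Y(f,\phi)=-\infty$ only for $Y=\emptyset$. Moreover $P_M(f,\phi)$ is the usual pressure $\Ptop(f,\phi)$.

A Borel probability $\nu$, not necessarily invariant, is a \emph{Gibbs measure} for $\phi$ on $M$ if there are $P\in\R$ and $\vep_0>0$ such that, for each $0<\vep<\vep_0$ and some $K(\vep)>0$,
\begin{equation}\label{e:gibbs}
K(\vep)^{-1}\le\frac{\nu(B(x,n,\vep))}{e^{-nP+S_n\phi(x)}}\le K(\vep)
\qquad\text{for all }x\in M,\ n\ge1 .
\end{equation}
If $E$ is a maximal $(n,\vep)$-separated set, the balls $B(x,n,\vep)$, $x\in E$, cover $M$ and the balls $B(x,n,\vep/2)$ are disjoint. Hence
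\begin{equation}\label{e:sum}
K(\vep)^{-1}\le\sum_{x\in E}e^{-nP+S_n\phi(x)}\le K(\vep/2),
\end{equation}
so that necessarily $P=\Ptop(f,\phi)$.

\subsection{Statement of the main results}

Let $I_\delta$ be the open $\delta$-neighborhood of $I$, and set
\[
L_{I_\delta,\nu}=-\limsup_{n\to\infty}\frac1n\log\nu\Big(\Big\{x:\tfrac1nS_n\psi(x)\in I_\delta\Big\}\Big)\in[0,+\infty].
\]
Using the closed neighborhood would only weaken the next statement.

\begin{maintheorem}\label{t:A}
Let $f$ be a continuous map of a compact metric space $M$, let $\phi,\psi:M\to\R$ be continuous, and let $\nu$ be a Gibbs measure for $\phi$ on $M$. For every non-empty closed set $I\subset\R$ and every $\delta>0$,
\[
\max\big\{P_{\underline X_I}(f,\phi),P_{\overline X_I}(f,\phi)\big\}
\le P_{Z_I}(f,\phi)\le \Ptop(f,\phi)-L_{I_\delta,\nu}\le\Ptop(f,\phi).
\]
\end{maintheorem}

This contains the estimates of \cite[Theorem A]{BV}. There $I$ is an interval, $\delta$ is small, and there is a unique equilibrium state, absolutely continuous with respect to $\nu$. None of these assumptions is needed.

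\begin{remark}\label{r:first}
The statement in \cite{BV} also includes $P_{\underline X_I}(f,\phi)\le P_{\overline X_I}(f,\phi)$. This follows from an inclusion of sets when $I=[a,\infty)$. It also follows from an inclusion if the two sets are read as ``all accumulation points lie in $I$'' and ``some accumulation point lies in $I$'', which is how the proofs in \cite{BV} treat them. With the printed definitions it holds in the setting of Theorem~\ref{t:B}, but not in general (Subsection~\ref{ss:ex1}).
\end{remark}

We turn to repellers. By a \emph{mixing repeller} we mean a compact invariant set on which $f$ is open, expanding and topologically mixing, and we take this set as the phase space $M$. We use only that $f$ is then positively expansive and has the specification property. A continuous function $g$ satisfies the \emph{Bowen condition} if there are $A,\vep>0$ such that $|S_ng(x)-S_ng(y)|\le A$ whenever $d_n(x,y)<\vep$. If $\phi$ does, it has a unique equilibrium state $\mu_\phi$. The \emph{free energy} and the \emph{rate function} (denoted $I_{f,\phi,\psi}$ in \cite{BV}) are
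\[
\cE(t)=\limsup_{n\to\infty}\frac1n\log\int e^{tS_n\psi}\,d\mu_\phi,
\qquad R(s)=\sup_{t\in\R}\{ts-\cE(t)\}.
\]
Write $s_0=\int\psi\,d\mu_\phi$. For $c\ge0$ let $\overline X_c$ and $\underline X_c$ be the sets where, respectively, the upper and the lower limit of $|\frac1nS_n\psi-s_0|$ is at least $c$.

\begin{maintheorem}\label{t:B}
Let $M$ be a mixing repeller and let $\phi,\psi$ satisfy the Bowen condition. If $I\subset\R$ is non-empty and closed and $X(I)\subset Y\subset Z_I$, then
\[
P_Y(f,\phi)=\Ptop(f,\phi)-\inf_{s\in I}R(s).
\]
In particular, if $c\ge0$ and $c_*$ is a point of $\{s_0-c,s_0+c\}$ at which $R$ is smallest, then
\[
P_{\overline X_c}(f,\phi)=P_{\underline X_c}(f,\phi)=P_{X(\{c_*\})}(f,\phi)=\Ptop(f,\phi)-R(c_*).
\]
\end{maintheorem}

Let $J=[a_-,a_+]$ be the set of values of $\int\psi\,d\eta$ over the invariant probabilities $\eta$, and put $F(c)=P_{\overline X_c}(f,\phi)$. As in \cite{BV}, $\psi$ is \emph{cohomologous to a constant} if $\psi=u\circ f-u+b$ with $u$ measurable and $b\in\R$.

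\begin{maincorollary}\label{c:reg}
In the setting of Theorem~\ref{t:B}, assume that $\psi$ is not cohomologous to a constant.
\begin{enumerate}
\item $F$ is strictly decreasing where it is finite. On any interval where $F$ is finite and $c_*$ stays on one side of $s_0$, it is concave, and it is $C^1$ in the interior of that interval.
\item Among the data satisfying these hypotheses, $F(c)\in[-\infty,\infty)$ is jointly continuous in $c$ and in $\phi,\psi$ (for the uniform topology) wherever $s_0\pm c\notin\{a_-,a_+\}$. For $C^1$ expanding maps of a compact connected manifold it is also continuous there in $f$, for the $C^1$ topology.
\end{enumerate}
\end{maincorollary}

In \cite[Theorem B]{BV} continuity, concavity and differentiability are asserted for all $c$. Subsection~\ref{ss:ex2} shows that all three can fail.

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:A}}

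Only the middle inequality needs proof. Let $U_n=\{x:\frac1nS_n\psi(x)\in I_\delta\}$ and fix a real number $\alpha>P-L_{I_\delta,\nu}$. By the root test, $\sum_n e^{(P-\alpha)n}\nu(U_n)$ converges. Take any $\vep<\vep_0$ so small that $d(x,y)<\vep$ implies $|\psi(x)-\psi(y)|<\delta/2$.

For each $n$ choose a maximal family $\{B(x,n,\vep)\}_{x\in E_n}$ of pairwise disjoint balls contained in $U_n$. The lower bound in \eqref{e:gibbs} shows that such a family is finite, and that
\[
\sum_{n\ge N}\ \sum_{x\in E_n}e^{-\alpha n+S_n\phi(x)}
\le K(\vep)\sum_{n\ge N}e^{(P-\alpha)n}\,\nu(U_n)\xrightarrow[N\to\infty]{}0 .
\]
If $z\in Z_I$, then $\dist(\frac1nS_n\psi(z),I)<\delta/2$ for infinitely many $n$. For each such $n$ the ball $B(z,n,\vep)$ lies in $U_n$, so by maximality it meets some $B(x,n,\vep)$ with $x\in E_n$. Thus, for every $N$, the balls $B(x,n,2\vep)$ with $n\ge N$ and $x\in E_n$ cover $Z_I$. Hence $m(Z_I,\alpha,2\vep)=0$ for all small $\vep$, and $P_{Z_I}(f,\phi)\le\alpha$. \qed

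\begin{remark}\label{r:weak}
Suppose the lower bound in \eqref{e:gibbs} is known only for some pairs $(x,n)$, and pack only the corresponding balls. The same proof bounds the pressure of the set of points $z$ which, for each small $\vep$, have infinitely many Gibbs times $n$ with $\dist(\frac1nS_n\psi(z),I)<\delta/2$. This set contains every point that has infinitely many Gibbs times and whose averages accumulate only in $I$. That is the case of weak Gibbs measures treated in the proof of \cite[Theorem D]{BV}.
\end{remark}

\begin{remark}
We require \eqref{e:gibbs} at every point, as the proof in \cite{BV} does. If it is assumed only $\nu$-almost everywhere, it extends to $\supp\nu$ with other constants, because $B(y,n,\vep/2)\subset B(x,n,\vep)\subset B(y,n,2\vep)$ for $y$ close to $x$. Remark~\ref{r:weak} then gives the bound $P-L_{I_\delta,\nu}$ for $Z_I\cap\supp\nu$. It can fail off the support: take the identity on $\{p,q\}$, $\psi=-\phi=\mathbf 1_{\{q\}}$, $\nu=\delta_p$ and $I=\{1\}$.
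\end{remark}

\subsection{Proof of Theorem~\ref{t:B}}

For an invariant probability $\eta$ write $G(\eta)=h_\eta(f)+\int\phi\,d\eta$. Besides the variational principle, we use three classical facts.
\begin{enumerate}
\item[(a)] For a positively expansive map with specification, a potential with the Bowen condition has a unique equilibrium state, and this state is ergodic and Gibbs \cite{Bow,Rue}.
\item[(b)] For a positively expansive map, $G$ is bounded and upper semicontinuous. Also, $G(\eta)$ is the average of $G$ over the ergodic components of $\eta$ (see \cite[Chapter 8]{Wal}).
\item[(c)] If $\eta$ is ergodic and $\eta(Y)=1$, then $P_Y(f,\phi)\ge G(\eta)$ \cite{PP,Pes}.
\end{enumerate}
Let $\mu_t$ be the equilibrium state of $\phi+t\psi$, and set $a(t)=\int\psi\,d\mu_t$ and
\[
p(t)=\Ptop(f,\phi+t\psi)=\max_\eta\Big\{G(\eta)+t\int\psi\,d\eta\Big\}=G(\mu_t)+t\,a(t).
\]
Fix a small $\vep$ and let $E$ be a maximal $(n,\vep)$-separated set. Integrating over the two families of balls used for \eqref{e:sum}, the Gibbs property of $\mu_0$ and the Bowen condition for $\psi$ give
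\[
\int e^{tS_n\psi}\,d\mu_0\asymp e^{-np(0)}\sum_{x\in E}e^{S_n(\phi+t\psi)(x)}\asymp e^{n(p(t)-p(0))},
\]
with constants independent of $n$. The second comparison is \eqref{e:sum} for $\mu_t$. Therefore $\cE(t)=p(t)-p(0)$. By Jensen's inequality $\cE(t)\ge ts_0$, so the convex function $R\ge0$ vanishes at $s_0$.

\subsubsection*{Upper bound}
Let $b\ge s_0$ and $t\ge0$. For $\nu=\mu_0$ and the half-line $[b,\infty)$, Markov's inequality shows that the rate in Theorem~\ref{t:A} is at least $t(b-\delta)-\cE(t)$. Let $\delta\to0$ and take the supremum over $t\ge0$. This supremum is $R(b)$, since $tb-\cE(t)\le0$ for $t<0$. Thus
\[
P_{Z_{[b,\infty)}}(f,\phi)\le p(0)-R(b),
\]
and symmetrically for $(-\infty,b]$ with $b\le s_0$. The set $I$ is covered by at most two such half-lines whose endpoints belong to $I$. Hence $P_{Z_I}(f,\phi)\le p(0)-\inf_IR$.

\subsubsection*{Lower bound}
If $s>a_+$, then $ts-\cE(t)\ge t(s-a_+)$ for $t\ge0$, so $R(s)=\infty$. The same holds for $s<a_-$. By (c) and Birkhoff's theorem, it is therefore enough to find, for each $s\in J$, an ergodic $\eta$ with
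\begin{equation}\label{e:full}
\int\psi\,d\eta=s
\qquad\text{and}\qquad
G(\eta)\ge\inf_t\{p(t)-ts\}=p(0)-R(s).
\end{equation}
By (b), every limit point of $\mu_{t'}$ as $t'\to t$ is an equilibrium state of $\phi+t\psi$, hence equals $\mu_t$. So $a$ is continuous. Since $G$ is bounded, $a(t)\to a_\pm$ as $t\to\pm\infty$. Every interior point $s$ of $J$ is thus of the form $a(t)$, and $\eta=\mu_t$ satisfies \eqref{e:full}.

If $s=a_+$, then $G(\mu_t)=p(t)-ta(t)\ge p(t)-ts$ for $t>0$. By (b), any limit point of $\mu_t$ as $t\to+\infty$ satisfies \eqref{e:full}. Almost all of its ergodic components give $\psi$ the integral $a_+$, because this is the largest possible value. By (b) again, one of them satisfies \eqref{e:full}. The case $s=a_-$ is symmetric. This proves the first formula.

For the second, apply the first to $I=\{c_*\}$ and to $I=\{s:|s-s_0|\ge c\}$. In the latter case $X(I)\subset\underline X_c\subset\overline X_c=Z_I$, and $\inf_IR=R(c_*)$ by convexity. \qed

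\subsection{Proof of Corollary~\ref{c:reg}}

Since $p(t')\ge p(t)+(t'-t)a(t)$ and $a$ is continuous, the convex function $p$ is $C^1$ with $p'=a$. Suppose that $a(t)=a(t')$ for some $t\ne t'$. Then $p$ is affine between $t$ and $t'$, so $\mu_t$ is an equilibrium state for both parameters, and it is Gibbs for both. Comparing the two Gibbs estimates shows that $S_n\psi-nb$ is uniformly bounded for some $b\in\R$. Then $u=\limsup_n(nb-S_n\psi)$ satisfies $\psi=u\circ f-u+b$, contrary to the hypothesis.

Thus $a$ is an increasing homeomorphism from $\R$ onto $(a_-,a_+)$, and by Legendre duality $R'=a^{-1}$ on that interval. On $J$ the function $R$ is convex, lower semicontinuous and at most $p(0)-\inf G$, hence continuous. So $R$ is strictly convex on $J$, with its minimum at $s_0=a(0)$. Item (1) now follows from
\[
F(c)=p(0)-\min\{R(s_0-c),R(s_0+c)\}.
\]

For item (2), let $\phi_k\to\phi$ and $\psi_k\to\psi$ uniformly, and mark the associated objects with the index $k$. We have
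\[
|p_k(t)-p(t)|\le\|\phi_k-\phi\|_\infty+|t|\,\|\psi_k-\psi\|_\infty .
\]
By convexity, the means $p_k'(0)$ converge to $p'(0)=s_0$. The endpoints of $J_k$ converge to those of $J$. It remains to show that $R_k(s_k)\to R(s)$ whenever $s_k\to s\notin\{a_-,a_+\}$.

If $s\notin J$, both sides are infinite for large $k$. If $s\in(a_-,a_+)$, choose $T>0$ such that $p(t)-ts$ is larger at $t=\pm T$ than at $t=0$. The same then holds for $p_k(t)-ts_k$ when $k$ is large. These convex functions therefore attain their minima in $[-T,T]$, where they converge uniformly, and the claim follows.

Finally, let $f_k\to f$ in the $C^1$ topology, with $f$ expanding. By structural stability \cite{Shu}, for large $k$ there are homeomorphisms $h_k$, converging uniformly to the identity, with $h_k\circ f=f_k\circ h_k$. The triples $(f_k,\phi_k,\psi_k)$ and $(f,\phi_k\circ h_k,\psi_k\circ h_k)$ have the same function $F$, so the previous case applies. \qed

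\section{Examples}\label{s:examples}

\subsection{The lower limit may give the larger pressure}\label{ss:ex1}

This is a symbolic Bowen eye (compare \cite[Section 4]{BV}), with a sink added to carry a Gibbs measure. Define $y\in\{0,1\}^{\N}$ by $y_j=1$ if and only if $\lfloor\log_2j\rfloor$ is even. The frequency of the symbol $1$ in $y$ has lower limit $1/3$ and upper limit $2/3$. The closure $\Sigma$ of the forward orbit of $y$ consists of this orbit and the sequences $0^k1^\infty$ and $1^k0^\infty$, $k\ge0$.

Let $W$ be the set of finite prefixes of points of $\Sigma$, including the empty word. Let $f$ be the shift on the compact invariant set
\[
M=\Sigma\cup\{w2^\infty:w\in W\}\subset\{0,1,2\}^{\N}.
\]
Put $\phi(x)=0$ if $x_1=2$ and $\phi(x)=-\log4$ otherwise, and let
\[
\nu=C^{-1}\sum_{w\in W}4^{-|w|}\,\delta_{w2^\infty},\qquad C=\sum_{w\in W}4^{-|w|}\in[1,2].
\]
A word has at most $2^k$ extensions by $k$ letters in $W$. Hence
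\[
\tfrac12\,e^{S_n\phi(x)}\le\nu([x_1\dots x_n])\le2\,e^{S_n\phi(x)}
\qquad\text{for all }x\in M,\ n\ge1 .
\]
In the usual metric $B(x,n,\vep)$ is a cylinder of length $n+k(\vep)$, so $\nu$ is Gibbs with $P=0$. Since $M$ is countable, its ergodic measures are periodic, and so they are the Dirac masses at the three fixed points. The unique equilibrium state is therefore $\delta_{2^\infty}\ll\nu$. All the hypotheses of \cite[Theorem A]{BV} hold.

Take $\psi=\mathbf 1_{[1]}$ and $I=[\frac14,\frac12]$. Off the orbit of $y$ the averages converge to $0$ or $1$. Thus $\underline X_I$ is the orbit of $y$, while $\overline X_I$ is empty, and
\[
P_{\underline X_I}(f,\phi)\ge-\log4>-\infty=P_{\overline X_I}(f,\phi).
\]
Adding a constant to $\phi$ shows that assigning a fixed finite pressure to the empty set would not restore the inequality.

\subsection{A jump of the pressure function on a full shift}\label{ss:ex2}

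Let $f$ be the full shift on three symbols. Let $e^{\phi(x)}$ take the values $0.34$, $0.65$, $0.01$ and let $\psi(x)$ take the values $-2$, $1$, $3$, according to the first symbol of $x$. Then $\mu_\phi$ is Bernoulli, $\Ptop(f,\phi)=0$, $s_0=0$, $J=[-2,3]$, and
\[
\cE(t)=\log\big(0.34\,e^{-2t}+0.65\,e^{t}+0.01\,e^{3t}\big).
\]
Letting $t\to-\infty$ gives $R(-2)=-\log0.34<\log3$. Taking $e^t=10$ gives $R(2)\ge-\log0.165034>\log6$. For $2<c\le3$ we have $R(-c)=\infty$ and $R(2)\le R(c)<\infty$. By Theorem~\ref{t:B},
\[
F(2)>-\log3,\qquad -\infty<F(c)<-\log6\quad\text{for }2<c\le3 .
\]
So $F$ is finite on $[0,3]$ and jumps at the interior point $c=2$. It is neither continuous, nor differentiable, nor concave on that interval.

\begin{thebibliography}{99}

\bibitem{BS}
L. Barreira and B. Saussol.
Variational principles and mixed multifractal spectra.
\emph{Trans. Amer. Math. Soc.} 353 (2001), 3919--3944.

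\bibitem{BV}
T. Bomfim and P. Varandas.
Multifractal analysis for weak Gibbs measures: from large deviations to irregular sets.
\emph{Ergodic Theory Dynam. Systems} 37 (2017), 79--102. arXiv:1405.2541.

\bibitem{BV15}
T. Bomfim and P. Varandas.
Multifractal analysis of the irregular set for almost-additive sequences via large deviations.
\emph{Nonlinearity} 28 (2015). arXiv:1410.2220.

\bibitem{Bow}
R. Bowen.
Some systems with unique equilibrium states.
\emph{Math. Systems Theory} 8 (1974/75), 193--202.

\bibitem{Cli}
V. Climenhaga.
The thermodynamic approach to multifractal analysis.
\emph{Ergodic Theory Dynam. Systems} 34 (2014), 1409--1450. arXiv:1102.5427.

\bibitem{KRM}
V. Kleptsyn, D. Ryzhov and S. Minkov.
Special ergodic theorems and dynamical large deviations.
\emph{Nonlinearity} 25 (2012), 3189--3196. The proof described in the introduction is that of the preprint by the first two authors, arXiv:1109.4060.

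\bibitem{MVX}
M. Makhmudov, E. Verbitskiy and Q. Xiao.
Multifractal formalism from large deviations.
\emph{J. Math. Anal. Appl.} 555 (2026), 130139.

\bibitem{Pes}
Ya. Pesin.
\emph{Dimension Theory in Dynamical Systems}.
University of Chicago Press, 1997.

\bibitem{PP}
Ya. Pesin and B. Pitskel.
Topological pressure and the variational principle for noncompact sets.
\emph{Funct. Anal. Appl.} 18 (1984), 307--318.

\bibitem{Rue}
D. Ruelle.
Thermodynamic formalism for maps satisfying positive expansiveness and specification.
\emph{Nonlinearity} 5 (1992), 1223--1236.

\bibitem{Shu}
M. Shub.
Endomorphisms of compact differentiable manifolds.
\emph{Amer. J. Math.} 91 (1969), 175--199.

\bibitem{Tho}
D. Thompson.
A variational principle for topological pressure for certain non-compact sets.
\emph{J. London Math. Soc.} 80 (2009), 585--602.

\bibitem{Wal}
P. Walters.
\emph{An Introduction to Ergodic Theory}.
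Springer, 1982.

\bibitem{You}
L.-S. Young.
Some large deviation results for dynamical systems.
\emph{Trans. Amer. Math. Soc.} 318 (1990), 525--543.

\end{thebibliography}

\end{document}
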